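# A semi-classical formality theorem for the Lagrangian operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Dherin and Felder proved that the tree part of Kontsevich's star product is an associative product in the formal Lagrangian operad. They left open in what sense the tree part of the whole formality map is an $L_\infty$-morphism. We construct a canonical $L_\infty$-algebra from the Lagrangian operad and prove that Kontsevich's trees define a quasi-isomorphism to it from multivector fields of positive degree. We also prove formality on every smooth manifold, convergence on analytic multivector fields, and a normal form for all formal products.

## 1. Background and results

### 1.1 Setting

Let $X\subset\mathbb R^d$ be open. Let $\mathcal P^n$ be the space of smooth functions $c(p_1,\dots,p_n,x)$ on $(\mathbb R^{d*})^n\times X$ that are polynomial in $p$, of degree locally bounded in $x$. On $\mathcal P=\bigoplus_{n\ge1}\mathcal P^n$, the Hochschild differential of $c\in\mathcal P^{n-1}$ is
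$$\delta c=c(p_2,\dots,p_n)+\sum_{i=1}^{n-1}(-1)^ic(\dots,p_i+p_{i+1},\dots)+(-1)^nc(p_1,\dots,p_{n-1}).$$
Let $\mathcal T=\bigoplus_{n\ge1}\mathcal T^n$, with $\mathcal T^n=\Gamma(\Lambda^nTX)$, be the Schouten Lie algebra.

The Lagrangian operad consists of formal perturbations of $S^0_n=(p_1+\dots+p_n)\cdot x$. For $F$ of arity $l$ and $G$ of arity $m$, with $n=l+m-1$, composition is the critical value
$$F\circ_iG=\operatorname*{crit}_{\bar p,\bar x}\big[F(p_1,\dots,\bar p,\dots,p_n,x)+G(p_i,\dots,p_{i+m-1},\bar x)-\bar p\cdot\bar x\big].\tag{1}$$
A *product* is an element $S$ of arity two with $S\circ_1S=S\circ_2S$.

Let $\tilde U:\mathcal T\to\mathcal P$ be obtained from Kontsevich's formality map [K] by passing to symbols and keeping only the graphs whose aerial part is a tree. The formula is in §4.

### 1.2 Best previous results

- Cattaneo, Dherin and Felder [CDF1, CDF2] proved that $S_2^0+\tilde U(\epsilon\alpha)$ is a product for every Poisson bivector $\alpha$, and is the unique natural one with its first-order term. This is the main theorem of the source.
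- Dherin [Dh] proved convergence for analytic Poisson bivectors.
- Cabrera and Dherin [CD] identified the associated realization with Karasev's. Cabrera [C] showed that, for every smooth Poisson bivector, the series is the Taylor expansion of a smooth generating function.
- Karabegov [Ka] associated formal symplectic groupoids to natural star products. Cattaneo, Dherin and Weinstein [CDW] related Poisson manifolds to monoids in the microsymplectic category. Derived counterparts of the Poisson–groupoid correspondence are studied by Calaque–Safronov and Tomić, without the tree series.

The results above on $\tilde U$ concern its value on a Poisson bivector. Of the full map, [CDF2] says that "it is still not completely clear how to define 'semi-classical $L_\infty$-morphisms'". I know of no later solution. This account of the literature is from memory.

The Gerstenhaber bracket does not solve the problem. For constant $\alpha\neq0$, the trees give only $fg+\epsilon\alpha(df,dg)$, which is not associative.

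### 1.3 What is new

Let $K_n$, $n\ge2$, be Stasheff's associahedron, with the smooth structure of §3. Its facets are the images of maps $\circ_i:K_l\times K_m\to K_n$. Write $d_K$ for its de Rham differential.

A *test algebra* $\mathfrak m$ is a finite-dimensional nilpotent graded-commutative real algebra without unit. Subscripts on tensor products denote total degree. For $h(p,x)$ of arity one and $S$ of any arity, put
$$h\triangleright S=h(\partial_xS,x)-\sum_jh(p_j,\partial_{p_j}S).\tag{2}$$

**Definition.** A point of $\mathcal M$ over $\mathfrak m$ consists of
$$h\in(\mathfrak m\otimes\mathcal P^1)_1,\qquad S_n=S_n^0+s_n,\quad s_n\in(\mathfrak m\otimes\Omega(K_n)\otimes\mathcal P^n)_0\quad(n\ge2),$$
where symbols have degree zero, such that on every facet
$$S_n|_{\circ_i(K_l\times K_m)}=S_l\circ_iS_m.\tag{3}$$
Define
$$Q(h,(S_n))=\big(-\partial_ph\cdot\partial_xh,\ (d_KS_n-h\triangleright S_n)_n\big),\qquad I(h,(S_n))=\Big(h,\big(\textstyle\int_{K_n}s_n\big)_n\Big).\tag{4}$$

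This definition involves no multivector fields, graphs or weights.

**Theorem A (semi-classical formality).**

1. $(\mathcal M,Q)$ is a formal pointed $Q$-manifold, that is, an $L_\infty$-algebra. The map $I$ is a surjective quasi-isomorphism from its tangent complex to $(\mathcal P,\delta)$. If $\mathfrak m$ lies in degree zero, the zeros of $Q$ are exactly the products.
2. Kontsevich's trees define an explicit $L_\infty$-quasi-isomorphism $\mathcal U:\mathcal T\to\mathcal M$ with $I\circ\mathcal U=\tilde U$.

**Theorem B (the question of [CDF2]).** There is an $L_\infty$-structure on $\mathcal P$, with differential $\delta$, for which $\tilde U$ is an $L_\infty$-quasi-isomorphism. Its Maurer–Cartan equation over algebras in degree zero is $S\circ_1S=S\circ_2S$. There is also an $L_\infty$-quasi-isomorphism $\sigma:\mathcal P\to\mathcal M$ with $I\sigma=\mathrm{id}$ and $\sigma\tilde U=\mathcal U$.

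**Theorem C (manifolds).** The $L_\infty$-algebra $\mathcal M(M)$ is defined for every smooth manifold $M$, and there is an $L_\infty$-quasi-isomorphism $\mathcal T(M)\to\mathcal M(M)$.

**Theorem D (convergence).** Suppose the coefficients of $\xi_1,\dots,\xi_k\in\mathcal T$ extend to bounded holomorphic functions on the polydisc of radius $R$ about $x$. Let $\|\xi_a\|$ be the sum of their sup norms. For $|p_j|_\infty\le1$, the arity-$n$ part of the $k$-th Taylor coefficient satisfies
$$|\tilde U_k(\xi_1,\dots,\xi_k)(p,x)|\le k!\,C(d,n,R)^k\prod_a\|\xi_a\|.$$

Write $S(\alpha)=S^0_2+\tilde U(\alpha)$ and $F*S=F\circ S\circ(F^{-1},F^{-1})$.

**Corollary E (all products).** Every product in $S_2^0+\epsilon\mathcal P^2[[\epsilon]]$ equals $F*S(\alpha)$ for a unique pair $(\alpha,F)$ such that

- $\alpha\in\epsilon\mathcal T^2[[\epsilon]]$ is Poisson, and
- $F=p\cdot x+f$, where $f\in\epsilon\mathcal P^1[[\epsilon]]$ has no term linear in $p$.

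The product lies in the homogeneous operad of [CDF2] if and only if $F$ does and $\alpha$ is linear in $\epsilon$.

The existence statement of the source is Theorem A evaluated on one Poisson bivector. Corollary E replaces its uniqueness statement by a classification with no naturality, unit or inverse hypothesis.

**Scope.** Arity zero is omitted; it is trivial in the deformation operad of [CDF2]. The results are formal or analytic, and I do not claim a multivector version of Cabrera's smooth non-perturbative theorem.

**Borrowed ideas.** The Stokes argument is Kontsevich's. Integrating over only some of the points comes from the formality of little discs and its Swiss-cheese versions (Kontsevich, Lambrechts–Volić, Willwacher). The smooth structure in §3 is the logarithmic blow-up of Hassell–Mazzeo–Melrose. The action (2) and the coordinate law in §7 appear in Voronov's theory of thick morphisms [V]. Globalization follows [K, Do]. The weight bound in §8 follows [ADS, Dh].

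## 2. Algebraic preliminaries

### Formal manifolds

A graded vector space $W$ defines the formal manifold $\mathfrak m\mapsto(\mathfrak m\otimes W)_0$. By polarization, the natural maps from it to $(\mathfrak m\otimes W')_r$ are the series $f(u)=\sum_{k\ge1}f_k(u,\dots,u)/k!$ with $f_k$ graded symmetric of degree $r$.

Let $\lambda$ be an extra variable of degree $-1$, and define derivatives by
$$f(u+\lambda v)=f(u)+\lambda f'_u[v].$$
An $L_\infty$-structure is a map $Q$ of degree one with $Q'_u[Qu]=0$. A morphism is a map of degree zero with $f'_u[Qu]=Q(f(u))$.

When $\mathcal T$ and $\mathcal P$ are viewed as formal manifolds, arity $n$ sits in degree $n-2$. A point of $\mathcal T$ is then a function $\xi(x,\theta)$ of total degree two, with $|\theta_i|=1$ and $\xi(x,0)=0$. Using left derivatives, the Schouten structure is
$$Q\xi=\partial_\theta\xi\cdot\partial_x\xi .$$

We use two standard results [K, §4].

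**(Min)** Every $L_\infty$-algebra is isomorphic to the product of one with zero differential and one whose $Q$ is linear and acyclic. Quasi-isomorphisms have quasi-inverses.

**(HKR)** The inclusion of alternating multilinear symbols induces $\mathcal T\cong H(\mathcal P,\delta)$. Since $\delta$ ignores $x$ and preserves the degree in $p$, this is a statement about $GL_d$-representations. It therefore also holds for associated bundles.

### The operad

For a nilpotent commutative algebra $N$, put $\mathcal O^n(N)=S^0_n+N\otimes\mathcal P^n$. Functions are evaluated at nilpotent shifts by Taylor's formula.

The critical equations $\bar x=\partial_{p_i}F$ and $\bar p=\partial_xG$ of (1) have a unique solution, found by iteration. Iterated critical values can be taken simultaneously. Hence $\mathcal O(N)$ is an operad, functorial in $N$. By nilpotence, $\mathcal O^1(N)$ is a group.

We use the expansion proved in [CDF2, §3.3]:
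$$(S^0_l+f)\circ_i(S^0_m+g)=S^0_n+\sum_t\frac{C_t(f,g)}{|t|!}.\tag{5}$$
Here $t$ runs over labelled trees whose vertices are coloured $f$ or $g$, with adjacent vertices of different colours. In $C_t$, each edge contracts $\partial_{p_i}$ on its $f$-vertex with $\partial_x$ on its $g$-vertex. The result is evaluated at $\bar p=p_i+\dots+p_{i+m-1}$ and $\bar x=x$.

**Lemma 1.**

(a) If $g\in N\otimes\mathcal P^1$ has coefficients in an ideal of square zero, then $F\mapsto F+g\triangleright F$ respects all compositions.

(b) If $h$ has degree one, then
$$h\triangleright(S+\lambda\,h\triangleright S)=h\triangleright S-\lambda\,(\partial_ph\cdot\partial_xh)\triangleright S.$$

*Proof.* (a) The first variation of a critical value is the variation of the function at the critical point. Here it is $g\triangleright F+g\triangleright G$, in which the two terms $\mp g(\bar p,\bar x)$ cancel. By the same principle, the derivatives of $F\circ_iG$ in its external variables are those of $F$ and $G$. So the remaining terms equal $g\triangleright(F\circ_iG)$.

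(b) Put $y=(x,p_1,\dots,p_n)$ and $H(y,\zeta)=h(\zeta_0,x)-\sum_jh(p_j,\zeta_j)$, so that $h\triangleright S=H(y,\partial_yS)$. The coefficient of $\lambda$ on the left is
$$\partial_yH\cdot\partial_\zeta H+(\partial_y^2S)(\partial_\zeta H,\partial_\zeta H).$$
The second term vanishes because the Hessian is symmetric and $\partial_\zeta H$ is odd. The first equals $-(\partial_ph\cdot\partial_xh)\triangleright S$, because $\partial_xh\cdot\partial_ph=-\partial_ph\cdot\partial_xh$. ∎

## 3. Proof of Theorem A(1)

### Associahedra

Let $C_{k,n}$ be the space of $k$ distinct *aerial* points $z_a$ in the upper half-plane $\mathbb H$ and $n$ real *ground* points $q_1<\dots<q_n$, modulo real translations and positive dilations. Its compactification $\bar C_{k,n}$ is a manifold with corners of dimension $2k+n-2$ [K, §5].

Define $K_n$ to be $\bar C_{0,n}$ with each boundary coordinate $\rho$ replaced by $\hat\rho=-1/\log\rho$. A coordinate change $\rho'=a\rho$, with $a$ smooth and positive, becomes $\hat\rho'=\hat\rho/(1-\hat\rho\log a)$. So this defines a smooth structure, compatible with faces and products. Orient $K_n$ by $dq_2\cdots dq_{n-1}$ in the gauge $q_1=0$, $q_n=1$.

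We need two elementary facts.

First, forms on the facets that agree on intersections extend to $K_n$. In a corner chart, take the inclusion–exclusion sum of their pullbacks under the coordinate projections, and then patch with a partition of unity. Fix a linear extension operator $\mathrm{ext}_n$.

Second, let $\Omega(K_n,\partial K_n)$ be the complex of forms that pull back to zero on every facet. Integration is a quasi-isomorphism from it to $\mathbb R$ in degree $n-2$. Indeed, the radial homotopy in a corner chart preserves faces. So this complex computes the compactly supported cohomology of the interior, which is an open simplex.

### $\mathcal M$ is a formal manifold

Suppose $S_2,\dots,S_{n-1}$ satisfy (3). By the operad axioms, the forms $S_l\circ_iS_m-S_n^0$ agree on intersections of facets. The solutions of (3) in arity $n$ are therefore
$$s_n=\mathrm{ext}_n\big((S_l\circ_iS_m-S^0_n)_{l,i}\big)+u_n,\qquad u_n\in(\mathfrak m\otimes\Omega(K_n,\partial K_n)\otimes\mathcal P^n)_0 .$$
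Thus $(h,u_2,u_3,\dots)$ is a global chart. Changing the operators $\mathrm{ext}_n$ changes only the chart.

### $Q$ is tangent to $\mathcal M$ and squares to zero

Write $Q=d_K-Y$, where $Y(h,S)=(\partial_ph\cdot\partial_xh,\ h\triangleright S)$ and $d_Kh=0$.

The map $1+\lambda d_K$ is a homomorphism of coefficient algebras and commutes with pullbacks, so it preserves (3). The map $S\mapsto S-\lambda h\triangleright S$ preserves (3) by Lemma 1(a). Hence $Q$ is tangent to $\mathcal M$.

We have $Y^2=0$ on $h$ by the Jacobi identity for the canonical Poisson bracket, and on $S_n$ by Lemma 1(b). Since $Y$ is natural in the coefficient algebra, it anticommutes with $d_K$. Therefore $Q^2=0$.

If $\mathfrak m$ lies in degree zero, then $h=0$ and each $S_n$ is a function on $K_n$. The equation $Q=0$ says that these functions are constant. Condition (3) then says exactly that $S_2$ is associative and that $S_n$ is its iterate.

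### The tangent complex

Linearizing (3) and (4) gives
$$s_n|_{\circ_i(K_l\times K_m)}=s_l(\dots,p_i+\dots+p_{i+m-1},\dots)+s_m(p_i,\dots,p_{i+m-1}),\tag{6}$$
$$Q_1(h,s)=\Big(0,\ \big(d_Ks_n-h(\textstyle\sum_jp_j)+\sum_jh(p_j)\big)_n\Big).$$
In arity two, $IQ_1$ gives $\delta h$.

In arity $n\ge3$, the $h$-terms are $0$-forms and integrate to zero. Apply Stokes' formula to $d_Ks_n$. The first term of (6) contributes only when $m=2$, and the second only when $l=2$. The boundary orientation signs are:

- $(-1)^i$ when $q_i,q_{i+1}$ collapse;
- $+1$ when $q_2,\dots,q_n$ collapse;
- $(-1)^n$ when $q_1,\dots,q_{n-1}$ collapse.

Hence $\int_{K_n}d_Ks_n=\delta\int_{K_{n-1}}s_{n-1}$, and $I$ is a chain map.

Filter both complexes by the first nonzero arity. These filtrations are complete. On the graded pieces, $I$ is the identity of $\mathcal P^1$ and the integration maps $\Omega(K_n,\partial K_n)\otimes\mathcal P^n\to\mathcal P^n$. All of these are surjective quasi-isomorphisms. Successive approximation in the arity shows that $I$ is surjective and has acyclic cone. ∎

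## 4. The morphism $\mathcal U$

### Configuration spaces

Kontsevich's propagator from $z$ to $w$ is
$$\omega(z,w)=\frac1{2\pi}\,d\arg\frac{w-z}{w-\bar z}.$$
For real $q$ it equals $\omega(z,q)=\frac1\pi d\arg(z-q)$.

We use the following description from [K, §§5–6]. Propagators extend to smooth closed forms on $\bar C_{k,n}$. A stratum corresponds to a nested family of clusters. Coordinates near it are the shapes of the clusters and one relative scale for each cluster. There are two kinds of facet.

*Interior facets.* A set $B$ of at least two aerial points collapses inside $\mathbb H$. Its shape space has dimension $2|B|-3$. A propagator inside $B$ restricts to $d\arg(w-z)/2\pi$. The others restrict to propagators of the collapsed configuration.

*Real facets.* An aerial set $B$ and a consecutive set $J$ of ground points collapse to a real point $q_*$. With $A$ the complementary aerial set, the facet is $\bar C_{A,n-|J|+1}\times\bar C_{B,|J|}$. Propagators restrict as follows:

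- one leaving the cluster restricts to zero;
- one entering the cluster from $z_a$ restricts to $\omega(z_a,q_*)$;
- every other one restricts to the propagator of its factor.

For $n\ge2$, let $\pi:\bar C_{k,n}\to\bar C_{0,n}$ forget the aerial points. Over the interior it is proper and submersive on every stratum, so it is a fibre bundle there. Give the fibres the complex orientation of $\mathbb H^k$. In all integrals, coefficients and base forms stand to the left of fibre forms.

**Lemma 2.** If $\beta$ is a smooth form on $\bar C_{k,n}$, then $\pi_*\beta$ extends smoothly to $K_n$. Its restriction to $\circ_i(K_l\times K_m)$ is
$$\sum_{A\sqcup B=\{1,\dots,k\}}(\pi\times\pi)_*\big(\beta|_{\bar C_{A,l}\times\bar C_{B,m}}\big),$$
with the complex orientations on the fibres.

*Proof.* By a partition of unity, assume $\beta$ is supported in a small chart about a point of a stratum.

Let $e$ run over the ground clusters of the image stratum. The relative scale $\rho_e$ is a positive smooth function times the product of the scales of those clusters whose set of ground points is exactly $e$. Different $e$ involve disjoint sets of scales. Also, $\pi$ maps the stratum submersively to its image stratum. After absorbing the positive factors, we obtain coordinates in which
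$$\pi(r,y,u)=\big((r_{e,1}\cdots r_{e,\ell_e})_e,\ y\big),\qquad 0\le r_{e,j}<1 .$$
Here $u$ collects the other scales and shapes. Integrate out $u$, and treat $y$ as a smooth parameter.

Put $t_{e,j}=-\log r_{e,j}$ and $T_e=\sum_jt_{e,j}=1/\hat\rho_e$. Fix a cutoff $\chi$ with compact support in $[0,1)$ and equal to $1$ near $0$. For each variable $r$, split $\beta$ as $\chi(r)\,\beta|_{r=0,\,dr=0}$ plus a remainder. The remainder lies in the ideal generated by $r$ and $dr=-r\,dt$.

Doing this in all variables writes $\beta$ as a finite sum of terms
$$\Big(\prod_{\nu\in L}\chi(r_\nu)\Big)\gamma_L .$$
The form $\gamma_L$ involves neither the variables in $L$ nor their differentials. In the $t$-coordinates, its coefficients and all their derivatives are $O(\exp(-\sum_{\nu\notin L}t_\nu))$. Extend $\chi$ and $\gamma_L$ by zero to negative $t$.

Fibre integration requires at least $\ell_e-1$ differentials from group $e$. So only two cases contribute, for each $e$.

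*Case 1: $L$ contains no variable of group $e$.* We integrate a function of size $O(e^{-T_e})$ over a simplex of volume $O(T_e^{\ell_e-1})$. The result is $O(e^{-T_e/2})$.

*Case 2: $L$ contains exactly one variable $r_{e,j}$ of group $e$.* Use the other variables of the group as fibre coordinates, and write $\chi=1+(\chi-1)$. The first summand gives a form independent of $T_e$ and $dT_e$. The second is supported where $\sum_{j'\ne j}t_{e,j'}\ge T_e-\text{const}$, so it gives $O(e^{-T_e/2})$.

These bounds multiply over the groups and hold for all derivatives. A form with such exponential bounds is smooth in $\hat\rho_e=1/T_e$ and vanishes to infinite order at $\hat\rho_e=0$. This proves smoothness.

The terms that survive at $\hat\rho_e=0$ add up to the fibre integrals of $\beta|_{r_{e,j}=0}$, for $j=1,\dots,\ell_e$. These hypersurfaces are the local pieces of the facets in the statement. Near a generic point of such a facet, the fibres of $\pi$ are parametrized by $z_a$ for $a\in A$ and by $w_b=(z_b-q_i)/\rho$ for $b\in B$, with $\rho>0$. So the limiting orientation is the complex one. ∎

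### The formula

Let $\xi$ be a point of $\mathcal T$ over $\mathfrak m$. Take a copy $(x_a,\theta_a)$ of the variables for each aerial point, and put
$$\eta(z)=\sum_{j=1}^np_j\,\omega(z,q_j),\qquad D_{ab}=\omega(z_a,z_b)\,\partial_{\theta_a}\!\cdot\partial_{x_b}+\omega(z_b,z_a)\,\partial_{\theta_b}\!\cdot\partial_{x_a}.$$
Define
$$\Phi_{k,n}=\sum_T\ \prod_{\{a,b\}\in T}D_{ab}\ \prod_{a=1}^k\xi\big(x_a,\theta_a+\eta(z_a)\big)\Big|_{x_a=x,\ \theta_a=0},\tag{7}$$
where $T$ runs over the trees on $\{1,\dots,k\}$. All factors are even, so their order is irrelevant. The form $\Phi_{k,n}$ is closed and has total degree $2k$. It vanishes for large $k$ because $\mathfrak m$ is nilpotent.

For $n=1$, set $q_1=0$ and orient $C_{k,1}$ as part of the unit sphere of $\mathbb C^k$, with the outward normal first. Define $\mathcal U(\xi)=(h,(S_n))$ by
$$h=\sum_{k\ge1}\frac1{k!}\int_{C_{k,1}}\Phi_{k,1},\qquad S_n=S^0_n+\sum_{k\ge1}\frac1{k!}\,\pi_*\Phi_{k,n}.\tag{8}$$

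The arity-$n$ part of $I\,\mathcal U(\xi)$ is $\sum_k\frac1{k!}\int_{C_{k,n}}\Phi_{k,n}$. Expanding $D_{ab}$ directs the aerial edges, and expanding $\eta$ adds the edges to ground points. The result is the sum of weights times symbols, $W_\Gamma\hat B_\Gamma$, over Kontsevich trees. Thus $I\,\mathcal U=\tilde U$, and this formula fixes our sign conventions for $\tilde U$. For $\xi=\epsilon\alpha^{ij}\theta_i\theta_j$ it is the series $S_\epsilon(\alpha)$ of [CDF2].

## 5. Proof of Theorem A(2)

### Step 1. Cutting a tree along a real facet

Consider a real facet with $J\ne\emptyset$, and put $p_*=\sum_{j\in J}p_j$. At an outer point, $\eta$ restricts to the $\eta$ of the outer configuration, with momentum $p_*$ at $q_*$. At an inner point, it restricts to the $\eta$ of the inner configuration. For $a\in A$ and $b\in B$,
$$D_{ab}=\omega(z_a,q_*)\,\partial_{\theta_a}\!\cdot\partial_{x_b}.$$

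Call the connected components of $T|_A$ and $T|_B$ *blocks*. Giving $T$ is equivalent to giving the blocks, a tree on each block, a bipartite tree on the set of blocks, and the two endpoints of each bipartite edge.

The sum over trees on a block gives the form $\Phi$ of that block. By the chain rule, the sum over the endpoints of an edge between blocks $A'$ and $B'$ gives
$$\Big(\sum_{a\in A'}\omega(z_a,q_*)\partial_{\theta_a}\Big)\cdot\Big(\sum_{b\in B'}\partial_{x_b}\Big)=\partial_{p_*}^{(A')}\cdot\partial_x^{(B')}.$$
So the restriction of $\Phi_{k,n}$ is a sum over bipartite trees of blocks. Each block carries its own form $\Phi$, and each edge acts as $\partial_{p_*}\cdot\partial_x$.

When we sum over $k$ and over all partitions into $r$ blocks, the factor $1/k!$ becomes $1/(r!\,k_1!\cdots k_r!)$. The blocks are then labelled and have sizes $k_1,\dots,k_r$.

### Step 2. $\mathcal U(\xi)$ satisfies (3)

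Apply Lemma 2 and Step 1. Up to a null set, each fibre is a product of one copy of $\mathbb H^{k_\nu}$ for each block. The integrals converge absolutely, since the forms extend to compact fibres.

By Fubini's theorem, each outer block contributes $s_l$ and each inner block contributes $s_m$. No signs occur, because all degrees and fibre dimensions are even. The resulting sum is (5), so it equals $S_l\circ_iS_m$.

### Step 3. The equation for $S_n$

For a natural function $f$ of $\xi$, write $\mathcal Qf=f'_\xi[Q\xi]$. We claim that
$$d_KS_n=\mathcal QS_n+h\triangleright S_n.\tag{9}$$
By continuity it suffices to work over the interior of $K_n$.

Let $Z$ be the fibre of $\pi$. In the even element $\Phi_{k,n}$, the coefficient of a fibre form of degree $2k-1$ is odd. Stokes' formula therefore reads
$$0=\int_Zd\Phi_{k,n}=d_K\int_Z\Phi_{k,n}-\int_{\partial Z}\Phi_{k,n}.$$
Real facets with $2\le|J|<n$ lie over $\partial K_n$. So four kinds of facet occur in $\partial Z$.

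**(i) An interior collapse of $B$.** A tree has at most $|B|-1$ edges inside $B$, while the shape space has dimension $2|B|-3$. Hence only a pair $B=\{a,b\}$ joined by an edge contributes.

Both propagators of this edge restrict to the normalized angle form $\nu$. The edge and its two vertices give
$$2\nu\,\partial_\theta\xi\cdot\partial_x\xi=-2(Q\xi)\,\nu .$$
The boundary circle is oriented clockwise, so integration gives $+2Q\xi$. By the Leibniz rule, the ways of attaching the other edges to $a$ or $b$ combine into edges attached to one vertex carrying $Q\xi$.

Since $\frac1{k!}\binom k2\cdot2=\frac{k-1}{(k-1)!}$, these facets contribute $\mathcal QS_n$.

**(ii) A real collapse with $J=\emptyset$.** The inner factor has dimension $2|B|-2$ and carries at most $|B|-1$ propagators. So $|B|=1$. Every propagator leaving this point vanishes. Its vertex factor is therefore an $x$-derivative of $\xi(x,0)=0$, and there is no contribution.

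**(iii) A real collapse with $J=\{j\}$ and $B\neq\emptyset$.** The outward normal decreases the size of the cluster, so the orientation sign is $-1$.

Apply Step 1. Suppose $B$ has $r$ blocks $B_1,\dots,B_r$. The forms on $C_{B,1}$ are pulled back from $C_{B_1,1}\times\dots\times C_{B_r,1}$, which has dimension $2|B|-r$. Since $\dim C_{B,1}=2|B|-1$, only $r=1$ contributes.

The bipartite tree is thus a star. Its centre gives $h$ and its leaves give $s_n$. The total is
$$-\sum_{r\ge0}\frac1{r!}\,\partial_x^rh(p_j,x)\big[\partial_{p_j}s_n,\dots,\partial_{p_j}s_n\big]=-h(p_j,\partial_{p_j}S_n).$$

**(iv) A real collapse with $J=\{1,\dots,n\}$ and $A\ne\emptyset$.** Equivalently, the points of $A$ escape to infinity. The orientation sign is $+1$. The same dimension count, now on $C_{A,1}$, forces $A$ to be a single block. The total is
$$h\big(\textstyle\sum_jp_j+\partial_xs_n,\ x\big)=h(\partial_xS_n,x).$$

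Adding the four contributions proves (9).

### Step 4. The equation for $h$

We must show that $\kappa=\mathcal Qh+\partial_ph\cdot\partial_xh$ vanishes.

Since $K_2$ is a point, (9) gives $\mathcal QS_2=-h\triangleright S_2$. Apply $\mathcal Q$ again. By $\mathcal Q^2=0$ and Lemma 1(b),
$$\kappa\triangleright S_2=0.\tag{10}$$

The $k$-th term of $h$ needs $2k-1$ propagators, of which $k-1$ are aerial. So it is homogeneous of degree $k$ in $p$. If $\xi=v\cdot\theta+O(\theta^2)$, with $v$ odd, then
$$h=v\cdot p+O(p^2),\qquad Q\xi=-(v^i\partial_iv)\cdot\theta+O(\theta^2).$$
The part of $\kappa$ linear in $p$ is therefore $-(v^i\partial_iv)\cdot p+(v^i\partial_iv)\cdot p=0$.

Suppose $\kappa$ has coefficients in the power $\mathfrak m^r$. Modulo $\mathfrak m^{r+1}$, equation (10) says that $\kappa(p_1+p_2,x)=\kappa(p_1,x)+\kappa(p_2,x)$. So $\kappa$ is linear in $p$ modulo $\mathfrak m^{r+1}$, and hence is zero modulo $\mathfrak m^{r+1}$. By induction, $\kappa=0$.

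### Step 5. Conclusion

Steps 2–4 show that $\mathcal U$ is an $L_\infty$-morphism to $\mathcal M$. The angles identify $C_{1,n}$ with a simplex, so
$$\int_{C_{1,n}}\omega(z,q_1)\cdots\omega(z,q_n)=\pm\frac1{n!}.$$
Thus $I\,\mathcal U_1=\tilde U_1$ is the map of (HKR), up to a nonzero constant in each arity. Since $I$ is a quasi-isomorphism, so is $\mathcal U_1$. ∎

## 6. Proofs of Theorem B and Corollary E

**Proof of Theorem B.** By (Min), write $\mathcal M\cong H\times E$, with $H$ minimal and $E$ linear and acyclic. Write $\mathcal U=(f,g)$ accordingly. Then $f$ is a quasi-isomorphism between minimal algebras, hence an isomorphism. Since $Q$ is linear on $E$,
$$\Psi(\xi,e)=(f(\xi),\,g(\xi)+e)$$
is an $L_\infty$-isomorphism $\mathcal T\times E\to\mathcal M$. It satisfies $\Psi(\xi,0)=\mathcal U(\xi)$.

The map $I\Psi_1$ induces a surjection of complexes $E\to\mathcal P/\tilde U_1\mathcal T$. The target is an acyclic complex of vector spaces, so this map has a chain section. Let $E'$ be the image of the section.

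The formal map
$$\Theta=I\circ\Psi|_{\mathcal T\times E'}:\mathcal T\times E'\to\mathcal P$$
has invertible linear part, so it is invertible. Transport the $L_\infty$-structure along $\Theta$, and put $\sigma=\Psi\circ\Theta^{-1}$. Then $I\sigma=\mathrm{id}$, $\tilde U=\Theta(\cdot,0)$ and $\sigma\tilde U=\mathcal U$. Both $\tilde U$ and $\sigma$ are $L_\infty$-quasi-isomorphisms.

The map $I$ is linear in $(h,(s_n))$, so $Q_{\mathcal P}(c)=I(Q(\sigma c))$. Its linear part is $\delta$. If $\mathfrak m$ lies in degree zero, then $c$ has arity two and $Q_{\mathcal P}(c)$ has arity three. With $S=S_2^0+c$, condition (3) gives
$$Q_{\mathcal P}(c)=\int_{K_3}d_KS_3=S\circ_2S-S\circ_1S.\qquad∎$$

**Proof of Corollary E.** Let $S$ be a product. Suppose the pair $(\alpha,F)$ exists and is unique modulo $\epsilon^r$, which is trivial for $r=1$. Lift it arbitrarily, keeping the condition on $F$, and work modulo $\epsilon^{r+1}$.

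We have $F^{-1}*S=S(\alpha)+c$, where both $c$ and $Q\alpha$ are divisible by $\epsilon^r$. The left side is associative. By Theorem B, its associator is
$$0=\tilde U'_\alpha[Q\alpha]+\delta c=\tilde U_1(Q\alpha)+\delta c .$$
By (HKR), $Q\alpha=0$ and $\delta c=0$. By (HKR) again, $c=\tilde U_1\beta-\delta g$ for a unique bivector $\beta$ and a unique $g$ without linear term, both divisible by $\epsilon^r$.

Replacing $(\alpha,F)$ by $(\alpha+\beta,F+g)$ changes $F*S(\alpha)$ by exactly $\tilde U_1\beta-\delta g$ and does not change $Q\alpha$. So exactly one lift works. This completes the induction.

The operad of [CDF2] is the fixed set of the operad automorphisms
$$S(\epsilon,p,x)\mapsto\mu^{-1}S(\epsilon/\mu,\mu p,x),\qquad\mu>0.$$
The $k$-th term of $S(\alpha)$ has degree $k+1$ in $p$. So these automorphisms send $S(\alpha(\epsilon))$ to $S(\mu\,\alpha(\epsilon/\mu))$. The last assertion now follows from uniqueness. ∎

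## 7. Proof of Theorem C

### Step 1. Definition of $\mathcal M(M)$

A diffeomorphism $\varphi:X'\to X$ has generating function $G_\varphi=p\cdot\varphi(x')$, and $G_\varphi\circ G_\psi=G_{\psi\varphi}$. Conjugation by $G_\varphi$ is
$$(\varphi^*S)(p',x')=\operatorname*{crit}_{p_j,x_j}\Big[S(p,\varphi(x'))+\sum_j\big(p'_j\cdot\varphi^{-1}(x_j)-p_j\cdot x_j\big)\Big].$$
The critical equations are again solved uniquely by iteration. So $\varphi^*$ is an operad isomorphism, functorial in $\varphi$, with polydifferential Taylor coefficients. It fixes $S_n^0$.

Taking first variations, as in Lemma 1(a), gives three facts.

- The linear part of $\varphi^*$ is the tensorial action on symbols.
- The map $\varphi^*$ intertwines $\triangleright$, if $h$ is transformed as a function on the cotangent bundle.
- The flow of a vector field $v$ acts infinitesimally by $S\mapsto(v\cdot p)\triangleright S$.

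The operads of the charts therefore glue to an operad $\mathcal O_M$ with an action $\triangleright$.

Choose a connection on $M$, with exponential maps $e_x$. The map $S\mapsto\big(x\mapsto(e_x^*S)(p,0)\big)$ is local and has the identity as linear part. For finite-dimensional $N$, it therefore identifies $\mathcal O^n_M(N)$ with $N\otimes\mathcal P^n(M)$, where $\mathcal P^n(M)$ consists of the fibrewise polynomial functions on $(T^*M)^{\oplus n}$. For general nilpotent $N$, take the union over finite-dimensional subalgebras.

The definition of $\mathcal M$ and the proofs in §3 now apply unchanged. The connection serves only to provide a chart.

### Step 2. Jet resolutions

Choose a local frame of $TM$, with fibre coordinates $y$. For an object $u$ on $M$, let $\tau u(x)$ be the Taylor series of $e_x^*u$ at $y=0$.

Put $V=(\partial_ye_x)^{-1}d_Me_x$. This is a $1$-form with values in formal vector fields, and $d_M\tau u$ is the infinitesimal action of $V$ on $\tau u$. In particular,
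$$d_MV=V^i\partial_{y^i}V,\qquad d_M\tau S=(V\cdot p)\triangleright\tau S.\tag{11}$$
Under a change of frame, $V$ transforms tensorially, up to the usual connection term with values in *linear* vector fields.

Define $\mathcal T^{\rm jet}$ and $\mathcal M^{\rm jet}$ fibrewise, like $\mathcal T$ and $\mathcal M$. Their coefficients are forms on $M$ with values in formal power series in $y$, and the form degree counts towards the total degree. The chart of §3 shows that $\mathcal M^{\rm jet}$ is a formal manifold. Put
$$Q^{\rm jet}\xi=(d_M+Q)(V\cdot\theta+\xi),\qquad Q^{\rm jet}(h,S)=(d_M+Q)(V\cdot p+h,\,S).$$

These vector fields vanish at the base points, by (11) and $(V\cdot p)\triangleright S_n^0=0$. They square to zero and preserve (3), because $d_M$ is a derivation of the coefficients, just like $d_K$. They are independent of the frame, because each is the fibrewise $Q$ plus $d_M$ minus the action of $V$.

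Since $d_M$ minus the action of $V$ annihilates $\tau u$, we obtain $L_\infty$-morphisms
$$\tau:\mathcal T(M)\to\mathcal T^{\rm jet},\qquad\tau:\mathcal M(M)\to\mathcal M^{\rm jet}.$$

The formal Poincaré lemma says that, for a vector bundle $\mathcal E$, the de Rham complex of $J^\infty\mathcal E$ with its canonical flat connection is a fine resolution of the sheaf of smooth sections of $\mathcal E$. So the first $\tau$ is a quasi-isomorphism.

For the second, use the complete arity filtration. On its graded pieces, $\tau$ is the same resolution for $\mathcal P^n(M)$, tensored with $\Omega(K_n,\partial K_n)$ when $n\ge2$. So the second $\tau$ is also a quasi-isomorphism.

### Step 3. Two properties of $\mathcal U$

**(a)** $\mathcal U(v\cdot\theta)=(v\cdot p,(S_n^0))$.

A graph with $k$ vector-field vertices has $k$ propagators. A nonzero integral in (8) needs at least $2k$ propagators if $n\ge2$, and $2k-1$ if $n=1$. Only $k=n=1$ remains.

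**(b)** If $v$ is linear, then $\mathcal U(\xi+v\cdot\theta)=\mathcal U(\xi)+(v\cdot p,0)$.

A vertex $z$ carrying $v$ has one outgoing edge and at most one incoming edge. Unless $k=n=1$, we can fix the gauge using the other points and integrate over $z$ first. With no incoming edge, the integral vanishes by degree. With one incoming edge, it vanishes by Kontsevich's identity [K, §7.3]:
$$\int_{z\in\mathbb H}\omega(w,z)\,\omega(z,w')=0\qquad(w\in\mathbb H,\ w'\in\mathbb H\cup\mathbb R,\ w\ne w').$$

### Step 4. The global morphism

In a local frame, put
$$\mathcal U^{\rm jet}(\xi)=\mathcal U(V\cdot\theta+\xi)-(V\cdot p,0).$$
Adjoining the $dx^i$ to $\mathfrak m$ gives another test algebra, and $x$ is a smooth parameter. The identities of Theorem A are identities of polydifferential operators, so they hold for formal series in $y$. Moreover, $\mathcal U$ intertwines $d_M$ by the Leibniz rule.

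Together with (a), this shows that $\mathcal U^{\rm jet}$ is locally an $L_\infty$-morphism. By (b) and the $GL_d$-equivariance of (7), it is independent of the frame. So it is globally defined.

Filter the tangent complexes by form degree on $M$. This filtration is finite. On its graded pieces the linear part of $\mathcal U^{\rm jet}$ is the fibrewise $\mathcal U_1$, which is a quasi-isomorphism by §3 and (HKR).

We have obtained quasi-isomorphisms
$$\mathcal T(M)\to\mathcal T^{\rm jet}\to\mathcal M^{\rm jet}\leftarrow\mathcal M(M).$$
A quasi-inverse of the last arrow, given by (Min), finishes the proof. ∎

## 8. Proof of Theorem D

**Weights.** Put $D=2k+n-2$. The gauge $z_1=\sqrt{-1}$ identifies $C_{k,n}$ with an open subset of $\mathbb R^D$. A weight is the integral of the pullback of the normalized volume form under an angle map $C_{k,n}\to(S^1)^D$.

A fibre of this map satisfies $D$ equations of degree at most two,
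$$\operatorname{Im}\big(e^{-\sqrt{-1}\,\phi}(w-z)(\bar w-z)\big)=0,$$
one for each edge $z\to w$. Regular points of the fibre are nondegenerate solutions. By Bézout's theorem there are at most $2^D$ of them. By the area formula, every weight has absolute value at most $2^D$.

**One tree.** Fix a tree $T$ with vertex degrees $m_a$, and expand the polarized form of (7).

- There are $(2d)^{k-1}$ choices of directions and indices on its edges.
- At each vertex, substituting $\eta$ into a monomial in $\theta$ gives at most $n^d$ terms.
- Vertex $a$ is differentiated at most $m_a$ times in $x$, and there are $k-1$ such derivatives in total.

By Cauchy's estimates, $T$ contributes at most
$$2^{D}\,(2d/R)^{k-1}\,n^{dk}\prod_am_a!\,\|\xi_a\|.$$

**All trees.** For $k\ge2$, there are $(k-2)!/\prod_a(m_a-1)!$ trees with given degrees. Since $\sum_am_a=2k-2$, there are at most $4^k$ degree sequences. The inequality of arithmetic and geometric means gives $\prod_am_a\le2^k$. Hence
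$$\sum_T\prod_am_a!\le8^k\,k!,$$
and this also holds for $k=1$. Multiplying the two bounds proves the theorem. ∎
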